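\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}

\title{Jannsen's spectral sequence as a K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q_p/\mathbb Z_p}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}
\maketitle

\section{Introduction}

Jannsen \cite{Ja2} constructed a spectral sequence which leads from the Iwasawa adjoints of Galois cohomology over a $p$-adic Lie extension to Iwasawa cohomology. The purpose of this note is to obtain it in a simpler way, as the Pontrjagin dual of the ordinary K\"unneth spectral sequence of one explicit complex.

Fix a prime $p$ and a Galois extension $k_\infty$ of a number field $k$ whose group $\cG$ is a $p$-adic Lie group. Let $S$ be a finite set of places of $k$ which includes the $p$-adic ones, the infinite ones, and those that ramify in $k_\infty$. Write $k_S$ for the maximal extension of $k$ unramified outside $S$, and put
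$$
G_S=\Gal(k_S/k),\qquad G_S(k')=\Gal(k_S/k'),\qquad G_{\infty,S}=\Gal(k_S/k_\infty),
$$
where $k'$ denotes a finite extension of $k$ in $k_\infty$. The coefficients are a discrete $G_S$-module $A$ with underlying group $(\QZ)^r$ and arbitrary action. Its Tate module is $T_pA=\varprojlim_m A[p^m]$.

Let $\Lambda=\Z_p[[\cG]]$. For a $p$-primary torsion group $N$ we write $N^\vee=\Hom(N,\QZ)$. If $N$ is a left $\Lambda$-module, then $N^\vee$ is a right module by $(\phi\lambda)(x)=\phi(\lambda x)$, and likewise with the sides exchanged. The Iwasawa adjoints of a right module $M$ are the left modules
$$
E^i(M)=\Ext^i_\Lambda(M,\Lambda).
$$
(To have left modules throughout, use the involution $\sigma\mapsto\sigma^{-1}$.) In this note $\Ext$, $\Tor$ and $\otimes=\otimes_\Lambda$ always refer to abstract modules. The result to be proved is \cite[Theorem 1]{Ja2}.

\head{Theorem 1} (Jannsen) \emph{The $\Lambda$-modules $H^j(G_{\infty,S},A)^\vee$ are finitely generated, and one has a first quadrant spectral sequence
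$$
\begin{aligned}
E_2^{i,j}=E^i(H^j(G_{\infty,S},A)^\vee)\ \Rightarrow\ &\varprojlim_{k',m}H^{i+j}(G_S(k'),A[p^m])\\
=\ &\varprojlim_{k'}H^{i+j}(G_S(k'),T_pA)
\end{aligned}
$$
of finitely generated $\Lambda$-modules. The transition maps come from corestriction and from $p:A[p^{m+1}]\to A[p^m]$, and the cohomology of $T_pA$ is continuous cochain cohomology.}

\bigskip\noindent
The proof in \cite{Ja2} uses derived functors on a category of inverse systems and three spectral sequences of composite functors. The acyclicity needed for two of them rests on a surjectivity property of corestriction and on Mittag-Leffler arguments. Finite generation is reduced by a fourth spectral sequence to the case of trivial coefficients, which is quoted as known. Vauclair \cite[6.1.2]{Va} gave another proof, for groups of finite cohomological dimension, in a derived category of normic systems. Versions for more general coefficient rings belong to the duality theories of Nekov\'a\v r \cite{Ne} (for abelian $\cG$) and of Lim and Sharifi \cite{LS}.

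Our argument runs as follows. The dual $P$ of a standard cochain complex for $H^*(G_{\infty,S},A)$ consists of products of copies of $\Lambda$. These modules are large, but they are flat, so the K\"unneth spectral sequence applies to $P\otimes N$ for every module $N$. Take for $N$ the module $D$ of continuous maps $\cG\to\QZ$. The inclusions between finite submodules of $D$ turn out to be dual to the transition maps in Theorem 1. Hence the passage to the limit is only the fact that tensor products and homology commute with filtered direct limits, and dualizing gives the spectral sequence. Taking for $N$ a single finite submodule of $D$ gives the finite generation. The one arithmetic input is that finite $p$-primary modules have finite cohomology over $G_S(k')$. We allow $p=2$, real places, and $p$-torsion in $\cG$.

Several ingredients have antecedents. Lemma 4 (b) below is a dual form, on cochains, of Jannsen's description of $\Hom_\Lambda(-,\Lambda)$ by norm compatible invariants, see the proof of \cite[Theorem 11 (c)]{Ja2}. The study of the duals of the $E^i(M)$ through direct limits goes back to \cite[2.1]{Ja1}, following Tate, and was developed by Thomas and Venjakob \cite{TV}. Base change for Galois cohomology complexes is familiar from \cite{Ne} and \cite[1.6.5]{FK}, and the flatness of products is a case of a theorem of Chase \cite{Ch}. We prove what we need of all this directly. What seems to be new is the use of the uncompleted tensor product with $P$ to get both assertions of Theorem 1 from the same formula.

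\section{Some consequences}

We briefly recall how the theorem is applied. Put $X_j=H^j(G_{\infty,S},A)^\vee$, and let $H^n_{\rm Iw}$ be the abutment in degree $n$.

\head{Corollary 2} \emph{Let $n\geqslant0$, and suppose that $X_j=0$ for $j<n$. Then $H^n_{\rm Iw}\cong E^0(X_n)$, and there is an exact sequence}
$$
0\to E^1(X_n)\to H^{n+1}_{\rm Iw}\to E^0(X_{n+1})\to E^2(X_n)\to H^{n+2}_{\rm Iw}.
$$

\head{Proof} The rows $j<n$ of the spectral sequence vanish, so these are the edge isomorphism and the five term sequence starting from row $n$. \hfill$\square$

\bigskip\noindent
The cases $n=0,1$ are in \cite[\S2]{Ja2}, together with finer statements depending on $\dim\cG$. The arguments given there need nothing about the spectral sequence beyond Theorem 1.

\section{Proof of the Main Theorem}

Let $G$ be any profinite group and $H$ a closed normal subgroup such that $\cG=G/H$ is a $p$-adic Lie group, and put $\Lambda=\Z_p[[\cG]]$. Let $A$ be a discrete $G$-module which is $p$-primary and divisible. The letters $U,V$ denote open normal subgroups of $G$ containing $H$. We write $\Map$ for continuous maps. The sources will be profinite and the targets discrete, so these maps are locally constant and have finite image. We use three standard facts.

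\medskip\noindent\textbf{F.1} The group $\cG$ has an open normal pro-$p$ subgroup, and $\Lambda$ is left and right noetherian (Lazard \cite{La}, in particular V 2.2.4).

\medskip\noindent\textbf{F.2} For a discrete $G$-module $M$ let $K(M)$ be the standard resolution,
$$
K^n(M)=\Map(G^{n+1},M),\qquad (gf)(g_0,\dots,g_n)=g\,f(g^{-1}g_0,\dots,g^{-1}g_n).
$$
For every closed normal subgroup $W$ of $G$, the complex $K(M)^W$ computes $H^*(W,M)$ with its conjugation action. For $V\subset U$ the norm $\sum_{\sigma\in U/V}\sigma:K(M)^V\to K(M)^U$ induces the corestriction (\cite{NSW} I \S\S2, 3, 5).

\medskip\noindent\textbf{F.3} If $P$ is a chain complex of flat right $\Lambda$-modules in degrees $\geqslant0$ and $N$ is a left $\Lambda$-module, there is the first quadrant K\"unneth spectral sequence
$$
E^2_{i,j}=\Tor_i^\Lambda(H_j(P),N)\Rightarrow H_{i+j}(P\otimes N)
$$
(\cite{We} 5.6.4). It comes from the double complex $P\otimes F$, where $F$ is a free resolution of $N$, and from $E^2$ on it is an additive functor of $N$.

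\head{Definition 3} \emph{Let $C=K(A)^H$, a complex of discrete left $\Lambda$-modules, and let $P=C^\vee$ be the dual chain complex. Let
$$
D=\Map(\cG,\QZ),\qquad (\sigma d\tau)(x)=d(\tau x\sigma)\quad(\sigma,\tau,x\in\cG).
$$
This $\Lambda$-bimodule is the filtered union of the finite sub-bimodules}
$$
D_{U,m}=\Map(G/U,\,p^{-m}\Z/\Z),\qquad m\geqslant1.
$$

\noindent
Evaluation of functions identifies $D_{U,m}^\vee$ with $(\Z/p^m)[G/U]$, and hence $D^\vee$ with $\Lambda$, as bimodules. By F.2 the homology of $P$ is
$$
H_j(P)=H^j(H,A)^\vee=:X_j .
$$

\head{Lemma 4} (a) \emph{Each $P_n$ is a flat $\Lambda$-module.}

\noindent(b) \emph{There are isomorphisms of right $\Lambda$-modules
$$
H_n(P\otimes D_{U,m})\cong H^n(U,A[p^m])^\vee .
$$
For $V\subset U$ and $l\geqslant m$, they identify the map induced by $D_{U,m}\subset D_{V,l}$ with the dual of ${\rm cor}\circ p^{l-m}:H^n(V,A[p^l])\to H^n(U,A[p^m])$.}

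\head{Proof} (a): Consider the abelian group $B=\Map(G^n,A)$, and let $\cG$ act on $\Map(\cG,B)$ by right translation of the argument. The map
$$
C^n\to\Map(\cG,B),\qquad f\mapsto\bigl(\sigma\mapsto(\sigma f)(1,-)\bigr),
$$
is equivariant. It is bijective, the inverse sending $\varphi$ to the cochain
$$
(g_0,\dots,g_n)\mapsto g_0\cdot\bigl(\varphi(g_0^{-1}H)(g_0^{-1}g_1,\dots,g_0^{-1}g_n)\bigr).
$$
Like $A$, the group $B$ is $p$-primary and divisible, so $B\cong\bigoplus_J\QZ$ for some set $J$. As our maps have finite image, it follows that $C^n\cong\bigoplus_J D$, and hence $P_n\cong\prod_J\Lambda$.

The natural map $(\prod_J\Lambda)\otimes N\to\prod_J N$ is bijective if $N$ is free of finite rank. Both sides are right exact in $N$, so it is bijective if $N$ is finitely presented. By F.1 this applies to every left ideal $N\subset\Lambda$. Thus $P_n\otimes N\to P_n$ is injective for all left ideals $N$, which means that $P_n$ is flat.

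\medskip\noindent(b): Let $I=I_{U,m}$ be the kernel of $\Lambda\to(\Z/p^m)[G/U]$. The subcomplex of $C$ killed by $I$ is
$$
C[I]=C^U[p^m]=K(A[p^m])^U ,
$$
and its cohomology is $H^*(U,A[p^m])$. Choose generators $a_1,\dots,a_s$ of the left ideal $I$. Then $C[I]$ is the kernel of $(a_1,\dots,a_s):C\to C^s$ in each degree, so $C[I]^\vee=P/\sum_\nu Pa_\nu=P/PI$.

Let $e=e_{U,m}\in D$ be the function equal to $p^{-m}$ on $U/H$ and to $0$ elsewhere. Its translates form a $\Z/p^m$-basis of $D_{U,m}$, so $D_{U,m}=\Lambda e\cong\Lambda/I$. We obtain an isomorphism of complexes
$$
P\otimes D_{U,m}\ \stackrel{\sim}{\longrightarrow}\ C[I]^\vee,\qquad \phi\otimes e\mapsto\phi|_{C[I]} .
$$
It is right $\Lambda$-linear, because the normality of $U$ gives $e\lambda=\lambda e$ for $\lambda\in\Lambda$. Passing to homology proves the first claim.

For the second, put $t=p^{l-m}\sum\sigma\in\Lambda$, summing over representatives for $U/V$. Then $e_{U,m}=t\,e_{V,l}$, and so
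$$
\phi\otimes e_{U,m}=\phi t\otimes e_{V,l}\quad\mbox{in }P\otimes D_{V,l}.
$$
The inclusion therefore corresponds to the dual of $t:C[I_{V,l}]\to C[I_{U,m}]$. By F.2 this map induces ${\rm cor}\circ p^{l-m}$. \hfill$\square$

\head{Theorem 5} \emph{Suppose that $H^n(U,A[p^m])$ is finite for all $U$, $m$ and $n$.}

\noindent(a) \emph{There is a first quadrant spectral sequence of left $\Lambda$-modules}
$$
E_2^{i,j}=E^i(X_j)\Rightarrow\varprojlim_{U,m}H^{i+j}(U,A[p^m]).
$$
(b) \emph{The $X_j$, the terms of this spectral sequence, and its abutment in each degree are finitely generated over $\Lambda$.}

\bigskip\noindent
Let us first deduce Theorem 1, taking $G=G_S$ and $H=G_{\infty,S}$. The $U$ are then the groups $G_S(k')$ with $k'/k$ Galois, and these $k'$ are cofinal. Since $S$ is finite and contains the places above $p$ and $\infty$, the groups $H^n(G_S(k'),M)$ are finite for every finite $p$-primary module $M$ and every $n$ (\cite{NSW} (8.3.20)). So Theorem 5 applies. The second way of writing the abutment is Tate's standard comparison: the natural map $H^n(U,T_pA)\to\varprojlim_mH^n(U,A[p^m])$ is bijective when the $A[p^m]$ and the $H^{n-1}(U,A[p^m])$ are all finite (\cite{NSW} (2.7.6)).

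\head{Proof of Theorem 5} By Lemma 4 (a) and F.3, every left $\Lambda$-module $N$ gives a spectral sequence
$$
E^2_{i,j}=\Tor_i^\Lambda(X_j,N)\Rightarrow H_{i+j}(P\otimes N).\leqno(*)
$$

\noindent(a): Take $N=D$. By functoriality, the right action on $D$ makes $(*)$ a spectral sequence of right $\Lambda$-modules, all of them $p$-primary torsion groups. Apply the exact functor $(-)^\vee$. If $L$ is a free resolution of $X_j$, adjunction gives
$$
(L\otimes D)^\vee=\Hom_\Lambda(L,D^\vee)=\Hom_\Lambda(L,\Lambda)
$$
as complexes of left modules. So the initial terms become $\Tor_i^\Lambda(X_j,D)^\vee=E^i(X_j)$. By Lemma 4 (b) and biduality for finite groups, the abutment becomes
$$
H_n(P\otimes D)^\vee=\Bigl(\varinjlim_{U,m}H_n(P\otimes D_{U,m})\Bigr)^\vee=\varprojlim_{U,m}H^n(U,A[p^m]),
$$
with the required transition maps and $\Lambda$-action.

\medskip\noindent(b): Choose $U$ such that $U/H$ is a pro-$p$ group, and take $N=D_{U,1}\cong\Lambda/I$, where $I=I_{U,1}$. By Lemma 4 (b) the abutment of $(*)$ is finite in each degree. Suppose by induction that $X_q$ is finitely generated for all $q<j$. These $X_q$ have resolutions by free modules of finite rank, and $N$ is finite, so all terms in the rows $q<j$ of $(*)$ are finite. The finite group $E^\infty_{0,j}$ arises from $E^2_{0,j}$ by dividing out the images of finitely many differentials, which all start in those rows. Hence $E^2_{0,j}=X_j/X_jI$ is finite.

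The topological Nakayama lemma now shows that $X_j$ is finitely generated; we recall the argument. Let $Y\subset X_j$ be a finitely generated submodule with $Y+X_jI=X_j$. It is compact, hence closed. Its annihilator $Y^\perp\subset H^j(H,A)$ contains no nonzero element killed by $I$. But a nonzero discrete $p$-primary module over the pro-$p$ group $U/H$ has a fixed element of order $p$. So $Y^\perp=0$, and $Y=X_j$. This completes the induction.

Finally, resolving $X_j$ by free modules of finite rank exhibits $E^i(X_j)$ as a subquotient of some $\Lambda^s$. As $\Lambda$ is noetherian, the $E_2^{i,j}$ and all later terms are finitely generated. So is the abutment in each degree, since it has a finite filtration with quotients $E_\infty^{i,j}$. \hfill$\square$

\end{document}
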